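\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gr}{\widetilde{\operatorname{Gr}}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liet}{\mathfrak{t}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Isotropy actions in positive characteristic]{Equivariant formality in positive characteristic for homogeneous spaces defined by Lie group automorphisms}
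\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the primes $p$ for which the isotropy action on $G/K$ is equivariantly formal over $\F_p$, where $K$ is the fixed group of any automorphism of a compact, simply connected Lie group $G$. For $G$ simple and $K\neq G$ this happens exactly when $K$ has no $p$-torsion, apart from two infinite families and eleven further pairs, all at $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

An action of a compact Lie group $K$ on a closed manifold $M$ is \emph{equivariantly formal} over a field $\F$ if the restriction $H_K^*(M;\F)\to H^*(M;\F)$ is onto. The equivariant cohomology is then a free module over $H^*(BK;\F)$. The property depends only on the characteristic of $\F$. We study it for the \emph{isotropy action} of $K$ on $G/K$, where $G$ is compact and connected and $K$ is the identity component of the fixed group of an automorphism.

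In characteristic zero such an action is always equivariantly formal. This was proved by Goertsches \cite{Go} for involutions and by Goertsches and Hagh Shenas Noshari \cite{GN} in general. Carlson and Fok \cite{CF} gave a uniform proof, and the result has been extended to certain pairs of commuting automorphisms \cite{AK,No}. These papers, like the recent criteria of Fok \cite{Fok}, work in characteristic zero; for analogues in $K$-theory see \cite{Ca}. In characteristic $p$, Baird \cite{Ba} treated twisted conjugation actions at primes not dividing, among other numbers, the order of the Weyl group. Kuribayashi and Menichi \cite{KM} showed that the conjugation action of $G$ on itself is equivariantly formal precisely when $H^*(BG;\F_p)$ is polynomial. For symmetric spaces, the mod $2$ Betti numbers have been compared with antipodal sets by Takeuchi \cite{Ta} and, through equivariant cohomology, by Amann \cite{Am}.

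Here we find the exact range of characteristics in which the theorem of \cite{GN} holds for simply connected $G$. We say that a space \emph{has $p$-torsion} if its integral cohomology does. For a compact Lie group this can be read off from the root datum (Theorem~\ref{borel}).

\begin{theorem}\label{simple}
Let $G$ be compact, simple and simply connected, let $K$ be the fixed group of an automorphism $\sigma\neq\id$, and let $p$ be a prime. The isotropy action on $G/K$ is equivariantly formal over $\F_p$ if and only if either $K$ has no $p$-torsion, or $p=2$ and $(G,K)$ is isomorphic to one of the following pairs:
\begin{enumerate}
\item $(SU(n),SO(n))$ with $n\geq3$, or $(\Spin(n+1),\Spin(n))$ with $n\geq7$;
\item $(\Spin(k+l),\Spin(k)\cdot\Spin(l))$ with $(k,l)=(3,4),(3,5),(4,4),(4,5)$;
\item $(G_2,SO(4))$, $(F_4,\Spin(9))$, $(F_4,Sp(1)\cdot Sp(3))$, $(E_6,F_4)$;
\item $(\Spin(8),K)$ with $K=G_2$, with $K=SO(4)\subset G_2$, or with $K=\Spin(3)\cdot\Spin(3)\cdot\Spin(2)$.
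\end{enumerate}
\end{theorem}

A product of spin groups here denotes the preimage of the corresponding block diagonal subgroup of $SO(n)$. For general groups we have:

\begin{theorem}\label{main}
Let $\sigma$ be an automorphism of a compact, connected Lie group $G$ and put $K=(G^\sigma)_0$. Let $G'$ be the universal cover of $[G,G]$, and let $p$ be a prime not dividing the degree of the covering $Z(G)_0\times G'\to G$. For each cycle of $\sigma$ on the simple factors of $G'$, let $\ell$ be its length, $I$ one of its members, and $\theta=\sigma^\ell|_I$. The isotropy action on $G/K$ is equivariantly formal over $\F_p$ if and only if every cycle satisfies both of the following conditions.
\begin{enumerate}
\item[(a)] Either $\theta=\id$, or $(I,I^\theta)$ satisfies the condition of Theorem~\ref{simple}.
\item[(b)] If $\ell\geq2$ and $I$ has $p$-torsion, then $p=2$ and one of the following holds:
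\begin{itemize}
\item $I$ is $G_2$, $\Spin(7)$, $\Spin(8)$, $\Spin(9)$ or $F_4$;
\item $I$ is $\Spin(10)$ or $E_6$, $\theta$ is outer, and $I^\theta$ has no $2$-torsion.
\end{itemize}
\end{enumerate}
\end{theorem}

For simply connected $G$ there is no restriction on $p$ in this theorem, and the conditions always hold when $p\geq7$. For other $G$ we do not treat the finitely many primes dividing the degree of the covering. At those primes the answer is not determined by the Lie algebras (Example~\ref{example}). There is also an integral statement.

\begin{corollary}\label{integral}
In the setting of Theorem~\ref{simple}, the following are equivalent.
\begin{enumerate}
\item $H^*(G/K;\Z)$ is torsion-free and $H_K^*(G/K;\Z)\to H^*(G/K;\Z)$ is onto.
\item $K$ has no torsion, or $(G,K)$ is one of $(\Spin(n+1),\Spin(n))$, $(F_4,\Spin(9))$, $(\Spin(8),G_2)$.
\end{enumerate}
\end{corollary}

When $K$ has no $p$-torsion, equivariant formality follows quickly from \cite{GN} and classical results. The work lies in the groups with torsion, whose classifying spaces have complicated cohomology. We avoid computing it by testing the action on elementary abelian $p$-subgroups. The link between torsion and such subgroups is due to Borel \cite{Bo}, and the subgroups we use are familiar from \cite{Bo,Gr}. After the preliminaries in Section~\ref{prelim}, Section~\ref{criteria} gives two sufficient conditions and two obstructions, one for each source of torsion in $K$. Section~\ref{simplecase} applies them to simple groups, and Section~\ref{general} deduces Theorem~\ref{main} and Corollary~\ref{integral}.

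\section{Preliminaries}\label{prelim}

\subsection{Equivariant formality}
Coefficients are in $\F_p$ unless indicated. We write $b(X)=\dim H^*(X)$ and $b_\Q(X)=\dim H^*(X;\Q)$. A closed manifold has $p$-torsion exactly when $b(X)>b_\Q(X)$. For a torus $T$, we let $T[p]=\{t\in T: t^p=1\}$.

We call an action \emph{$p$-formal} if it is equivariantly formal over $\F_p$. This means that the group acts trivially on cohomology and the Serre spectral sequence of the Borel construction degenerates at $E_2$. The property passes to subgroups. A product of $K$-spaces with fixed points is $p$-formal if and only if each factor is. If a connected group acts on a connected space with a fixed point, then no nonzero differential ends in the bottom row, so the classes of least positive degree extend to equivariant classes, with any coefficients.

\begin{proposition}[{\cite[Section 3.10]{AP}}]\label{smith}
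If an elementary abelian $p$-group $E$ acts smoothly on a closed manifold $X$, then $b(X^E)\leq b(X)$, with equality if and only if the action is $p$-formal. For a torus $T$ one has $b_\Q(X^T)\leq b_\Q(X)$.
\end{proposition}

Call a $K$-action \emph{locally $p$-formal} if every elementary abelian $p$-subgroup of $K$ acts $p$-formally. All our necessary conditions will be derived from this weaker property. In the setting of Theorem~\ref{main} it will therefore turn out to be equivalent to $p$-formality.

\begin{lemma}\label{component}
Let $K$ act locally $p$-formally on $X$, let $x\in K$ have order $p$, and let $Y$ be a component of $X^x$. Then every elementary abelian $p$-subgroup $E$ of $Z_K(x)$ preserves $Y$, and $b(Y^E)=b(Y)$. In particular $Y^E\neq\emptyset$.
\end{lemma}

\begin{proof}
We have $b((X^x)^E)=b(X^{\langle E,x\rangle})=b(X)=b(X^x)$. Now apply Proposition~\ref{smith} to each $E$-invariant component of $X^x$.
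\end{proof}

\subsection{Fixed point sets of isotropy actions}\label{setup}
Let $G$ be simply connected. The fixed group $K=G^\sigma$ of any automorphism is connected \cite[Th\'eor\`eme 3.4]{Bo}. Hence $M=G/K$ is simply connected and $H_2(M;\Z)\cong\pi_1(K)$. Write $c_g$ for conjugation by $g$, and for $m=gK$ put $\sigma_m=c_g\sigma c_g^{-1}$. The isotropy group of $m$ is the fixed group of $\sigma_m$. For a closed subgroup $H\subseteq K$, the components of $M^H$ are orbits of $Z_G(H)_0$, as one sees by comparing tangent spaces.

Let $G$ also be simple. We use the standard description of its automorphisms \cite[Section X.5]{He}, \cite[Section 5]{WG}. Up to conjugacy, $\sigma=\tau c_s$. Here $\tau$ is a diagram automorphism with respect to a maximal torus $T_G$, and $s$ lies in the torus $T=T_G^\tau$. This $T$ is a maximal torus of $K$, and $Z_G(T)=T_G$. The Dynkin diagram of $K$ is a proper subdiagram of the affine diagram attached to $(G,\tau)$.

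If $G$ is not of type $A$ or $C$, let $\Psi$ be the set of long roots fixed by $\tau$. In simply laced types all roots count as long. The type of $\Psi$ is as follows, a superscript giving the order of $\tau$:
\[
\begin{array}{c|cccccccc}
(G,\tau)&B_r&D_r&E_r&F_4&G_2&{}^2D_{r+1}&{}^2E_6&{}^3D_4\\\hline
\Psi&D_r&D_r&E_r&D_4&A_2&D_r&D_4&A_2
\end{array}
\]
In particular, $\Psi$ is irreducible and simply laced of rank at least two. Its coroots span $\liet$, and they are shortest nonzero vectors of the coroot lattice $\Lambda$ of $G$. For $\alpha\in\Psi$, the automorphism $\sigma$ acts on the root space of $\alpha$ by the scalar $\alpha(s)$. For every root $\gamma\neq\pm\alpha$ of $G$ we have $\langle\gamma,\alpha^\vee\rangle\in\{0,\pm1\}$.

\subsection{Cohomology of Lie groups and homogeneous spaces}\label{known}

\begin{theorem}[Borel \cite{Bo}]\label{borel}
A compact, connected Lie group $K$ has $p$-torsion if and only if $\pi_1(K)$ has an element of order $p$ or $K$ has a simple factor of one of the following types:
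\begin{itemize}
\item $B_r$ $(r\geq3)$, $D_r$ $(r\geq4)$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, if $p=2$;
\item $F_4$, $E_6$, $E_7$, $E_8$, if $p=3$;
\item $E_8$, if $p=5$.
\end{itemize}
If $K$ has no $p$-torsion and $T$ is a maximal torus, then $BK$ has no $p$-torsion, $H^*(BK)$ is polynomial and injects into $H^*(BT)$, and $H^*(BT)\to H^*(K/T)$ is onto.
\end{theorem}

We call the listed factors \emph{torsion factors}. The following facts can be found in \cite{MT}, \cite{Ar} and \cite{Q2}.

Flag manifolds $K/T$ are torsion-free. The integral cohomology of $SU(2n)/Sp(n)$ is an exterior algebra on $n-1$ generators. That of $E_6/F_4$ is exterior on generators of degrees $9$ and $17$. Also, $\Spin(8)/G_2\cong S^7\times S^7$.

Let $p=2$. For $G=G_2$, $\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $F_4$, the algebra $H^*(BG)$ is polynomial on $3,4,5,5,5$ generators, respectively. For $F_4$ their degrees are $4,6,7,16,24$. Moreover
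\[
H^*(B\Spin(8))=\F_2[w_4,w_6,w_7,w_8,e_8],
\]
where the $w_i$ are Stiefel--Whitney classes of the vector representation, $w_2=w_3=w_5=0$, and $e_8$ is the top Stiefel--Whitney class of a half-spin representation. Finally, $b(G)=2^{\rank G+\varepsilon}$, where
\begin{equation}\label{epsilon}
\begin{array}{c|cccc}
G&G_2,\,F_4,\,E_6&E_7&E_8&\Spin(n)\\\hline
\varepsilon&1&3&7&\lceil n/2\rceil-\lceil\log_2n\rceil
\end{array}
\end{equation}

\section{Equivariant formality of isotropy actions}\label{criteria}

We begin with two sufficient conditions.

\begin{proposition}\label{torsionfree}
Let $G$ be simple and simply connected, and suppose that $K=G^\sigma$ has no $p$-torsion. Then $M=G/K$ has no $p$-torsion, and $H_K^*(M;\Z_{(p)})\to H^*(M;\Z_{(p)})$ is onto. In particular, the isotropy action is $p$-formal.
\end{proposition}

\begin{proof}
Put $c=\rank G-\rank K$. Let $L=G^\tau$, except that for outer automorphisms of $SU(2n+1)$ we take $L=Sp(n)\subset SU(2n)$, placed so as to contain $T$. Then $T$ is a maximal torus of $L$, and $b(G/L)\leq2^c$ by Section~\ref{known}. Hence $b(G/T)\leq2^c|W(L)|$. On the other hand, $(G/T)^T=N_G(T)/T$ contains at least $|W(L)|$ copies of the torus $T_G/T$. So $b_\Q(G/T)\geq2^c|W(L)|$, and $G/T$ has no $p$-torsion.

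By Theorem~\ref{borel}, the Leray--Hirsch theorem applies to $K/T\to G/T\to M$ over both $\F_p$ and $\Q$. Thus $b(M)=b_\Q(M)$. The $E_2$-term of the Serre spectral sequence of the Borel construction over $\Z_{(p)}$ is now torsion-free. The rational spectral sequence degenerates by \cite[Theorem 1.1]{GN}, so this one does too.
\end{proof}

The next argument is a standard use of the Eilenberg--Moore spectral sequence, cf.\ \cite{Baum}.

\begin{proposition}\label{EM}
Let $K\subseteq G$ be compact and connected. Suppose that $H^*(BG)=\F_p[u_1,\dots,u_r,v_1,\dots,v_d]$, that the $v_j$ restrict to zero on $BK$, and that $H^*(BK)$ is Cohen--Macaulay of dimension $r$. Then the isotropy action on $G/K$ is $p$-formal.
\end{proposition}

\begin{proof}
The algebra $B=H^*(BK)$ is a finitely generated $H^*(BG)$-module \cite[Section 2]{Q1}. So the $u_i$ form a system of parameters of $B$, and $B$ is free over $R=\F_p[u_1,\dots,u_r]$.

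The Borel construction of $G/K$ is the homotopy fibre product of two copies of $BK$ over $BG$, and $G/K$ is the homotopy fibre of $BK\to BG$. By the Koszul resolution, their Eilenberg--Moore spectral sequences have $E_2$-terms
\[
(B\otimes_RB)\otimes{\textstyle\bigwedge}(y_1,\dots,y_d)
\quad\text{and}\quad
(\F_p\otimes_RB)\otimes{\textstyle\bigwedge}(y_1,\dots,y_d),
\]
with the $y_j$ in column $-1$. Both algebras are generated by columns $0$ and $-1$, so both spectral sequences degenerate. The fibre inclusion induces the evident surjection of $E_2$-terms, and hence a surjection in cohomology.
\end{proof}

We turn to the obstructions. In the next three statements $G$ is simple, simply connected and not of type $A$ or $C$, and the notation is that of Section~\ref{setup}.

\begin{lemma}\label{rigid}
We have $Z_G(T[p])_0=T_G$. If an automorphism $\varphi$ of $G$ fixes $T[p]$ pointwise, then either $\varphi$ fixes $T$ pointwise, or $p=2$ and $\varphi$ acts on $T$ by inversion.
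\end{lemma}

\begin{proof}
Every root $\gamma$ of $G$ is nonzero on $\liet$, so it is not orthogonal to $\Psi$. Hence $\langle\gamma,\alpha^\vee\rangle=\pm1$ for some $\alpha\in\Psi$; if $\gamma\in\Psi$, take $\alpha$ in an $A_2$-subsystem through $\gamma$. Thus $\gamma$ is nontrivial on $T[p]$, which proves the first claim.

It follows that $\varphi$ normalizes $T_G$ and induces an isometry $w$ of $\Lambda$. For $v=\alpha^\vee$ with $\alpha\in\Psi$ we have $wv-v\in p\Lambda$. Nonzero vectors of $p\Lambda$ have length at least $p|v|$, while $|wv-v|\leq2|v|$, with equality only if $wv=-v$. So either $wv=v$, or $p=2$ and $wv=-v$. Non-orthogonal coroots receive the same sign, and $\Psi$ is irreducible. The sign is therefore constant.
\end{proof}

\begin{proposition}\label{torustest}
Suppose that the isotropy action is locally $p$-formal and that $\pi_1(K)$ has an element of order $p$. Then $p=2$, and some conjugate $\sigma_m$ of $\sigma$ inverts $T$.
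\end{proposition}

\begin{proof}
Otherwise $M^{T[p]}=M^T$ by Lemma~\ref{rigid}. The components of $M^T$ are $T_G$-orbits, hence tori. Therefore
\[
b(M)=b(M^T)=b_\Q(M^T)\leq b_\Q(M).
\]
But $H_2(M;\Z)=\pi_1(K)$ has $p$-torsion, a contradiction.
\end{proof}

Now let $p\in\{2,3\}$. A subsystem $\Delta\subseteq\Psi$ of type $A_{p-1}$ determines a $\sigma$-stable subgroup $N_\Delta\cong SU(p)$ of $G$. Consider the following condition.
\begin{itemize}
\item[$(C_p)$] For some $\Delta$, the group $K$ contains a subgroup $N_\Delta\cdot N'$ isomorphic to the quotient of $SU(p)\times SU(p)$ by the diagonal central $\Z/p$, with $N_\Delta$ as first factor.
\end{itemize}
Choose Heisenberg generators $u,v\in SU(p)$, so that $u^p$ and $v^p$ are central and $[u,v]$ generates the centre. Under $(C_p)$, the centre $\langle x\rangle$ of $N_\Delta$ and the elements $(u,u)$, $(v,v)$ generate a subgroup
\[
E_0\cong(\Z/p)^3\subset K.
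\]

Condition $(C_2)$ holds whenever $K$ has a torsion factor for $p=2$. Indeed, the affine diagrams show that the long roots of such a factor lie in $\Psi$. The factor contains a $G_2$ whose long root subgroups are long root subgroups of the factor, and we take $SO(4)\subset G_2$. Likewise $(C_3)$ holds whenever $K$ has a torsion factor for $p=3$, by way of $SU(3)\cdot SU(3)\subset F_4$.

\begin{proposition}\label{roottest}
Let $p=2$, or let $p=3$ and $G\in\{E_7,E_8\}$. Suppose that $(C_p)$ holds and that the isotropy action is locally $p$-formal. Then for every subsystem $\Delta'\subseteq\Psi$ of type $A_{p-1}$, the restriction of $\sigma$ to $N_{\Delta'}$ is either trivial, or of order $p$ with abelian fixed algebra.

If $p=2$, it follows that $\alpha(s)=\pm1$ for all $\alpha\in\Psi$, and that $K$ is semisimple.
\end{proposition}

\begin{proof}
Put $N=N_\Delta$. A root of $G$ outside $\Delta$ restricts to a zero or minuscule weight of $N$, and minuscule weights are nontrivial on $x$. So each root of $Z_G(x)$ lies in $\Delta$ or is orthogonal to it. Hence $N$ is normal in $Z_G(x)_0$.

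The Weyl group of $\Psi$ is transitive on the subsystems in question. Choose $g\in N_G(T)$ with $gN_{\Delta'}g^{-1}=N$. The point $m=gK$ is fixed by $T$, hence by $x$. The restriction $\sigma_m|_N$ corresponds under $c_g$ to $\sigma|_{N_{\Delta'}}$. It is inner, since it fixes a maximal torus of $N$.

By Lemma~\ref{component}, the component $Z_G(x)_0\cdot m$ of $M^x$ contains a point $m'$ fixed by $E_0$. As $N$ is normal in $Z_G(x)_0$, the automorphism $\sigma_{m'}$ preserves $N$, and $\sigma_{m'}|_N$ is conjugate to $\sigma_m|_N$. It also commutes with $c_u$ and $c_v$. These two elements generate a self-centralizing subgroup of $PU(p)$, whose nontrivial elements are regular of order $p$. This proves the first claim.

For $p=2$ we obtain $\alpha(s)=\pm1$ for all $\alpha\in\Psi$. If $X$ is a small element of the centre of $\liek$, then $\tau c_{s\exp X}$ also has fixed group $K$, so the same conclusion holds for $s\exp X$. Thus all $\alpha\in\Psi$ vanish on the centre of $\liek$, which must be zero.
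\end{proof}

In characteristic zero, equivariant formality of the isotropy action depends only on the pair of Lie algebras \cite[Corollary 3.2]{GN}. This fails in characteristic $p$.

\begin{example}\label{example}
The pairs $(Sp(2),U(2))$ and $(SO(5),SO(3)\times SO(2))$ both define the manifold of oriented $2$-planes in $\R^5$, which has $b=4$. The first isotropy action is $2$-formal by Proposition~\ref{torsionfree}. The second is not, because the diagonal subgroup $(\Z/2)^2\subset SO(3)$ fixes only two oriented planes.
\end{example}

\section{The case of simple Lie groups}\label{simplecase}

This section proves Theorem~\ref{simple}. Groups $K$ without $p$-torsion are covered by Proposition~\ref{torsionfree}. We first show that the listed pairs are $2$-formal, and then that there are no others.

\subsection{The listed pairs}
Let $p=2$. For spheres the claim follows from the existence of a fixed point. For $E_6/F_4$, the fixed point shows that the generator of degree $9$ extends. It also shows that the only possible differential on the generator of degree $17$ has target $H^9(BF_4)\otimes H^9(M)$. This group is zero.

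All other pairs satisfy the hypotheses of Proposition~\ref{EM}. For $(SU(n),SO(n))$ and $(F_4,\Spin(9))$, the algebras $H^*(BG)$ and $H^*(BK)$ are polynomial on the same number of generators, so we take $d=0$.

Next suppose that $K=(Sp(1)\times P)/\{\pm(1,1)\}$ with $P=\prod_iSp(n_i)$. Each $\mathbb H^{n_i}$ is a real representation of $K$. Their Stiefel--Whitney classes $w_{4j}$ restrict to polynomial generators of $H^*(BP)$. The Leray--Hirsch theorem for $BP\to BK\to BSO(3)$ shows that $H^*(BK)$ is polynomial on $1+\rank K$ generators. The groups $SO(4)$ and $Sp(1)\cdot Sp(3)$, and the four groups $\Spin(k)\cdot\Spin(l)$ in item (2), have this form. So $d=0$ works for $(G_2,SO(4))$, for $(F_4,Sp(1)\cdot Sp(3))$, and for $(k,l)=(3,4),(4,4),(4,5)$.

Four subgroups of $\Spin(8)$ remain.

For $K=G_2$ and $K=SO(4)\subset G_2$, the algebra $H^*(BK)$ is polynomial on three generators. The vector and half-spin representations have nonzero $K$-fixed vectors, so $w_8$ and $e_8$ restrict to zero.

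For $K=\Spin(3)\cdot\Spin(5)$, the algebra $H^*(BK)$ is polynomial on four generators. Write the vector representation as $V_3\oplus V_5$. The vanishing of $w_2$ and $w_3$ gives $w_i(V_3)=w_i(V_5)$ for $i=2,3$. The vanishing of $w_5$ then gives $w_5(V_5)=0$. Hence $w_8=w_3(V_3)w_5(V_5)$ restricts to zero.

Finally, let $K$ be the preimage of $\bar K=SO(3)\times SO(3)\times SO(2)$. We follow Quillen's computation for spin groups \cite{Q2}. Write $H^*(B\bar K)=\F_2[a_2,a_3,a_2',a_3',c]$, so that the total class of the vector representation is $(1+a_2+a_3)(1+a_2'+a_3')(1+c)$. Then $w_2=a_2+a_2'+c$ and $w_3=a_3+a_3'$. Modulo these two elements,
\[
w_5=a_3c,\qquad w_7=a_3c^2,\qquad w_8=a_3^2c.
\]
In the Serre spectral sequence of $B(\Z/2)\to BK\to B\bar K$, the powers $t,t^2,t^4$ of the generator of the fibre transgress to the regular sequence $w_2,w_3,w_5$. The power $t^8$ is the restriction of $e_8$. Therefore
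\[
H^*(BK)=\F_2[a_2,a_3,c,e_8]/(a_3c).
\]
This ring is Cohen--Macaulay of dimension three, and $w_7$ and $w_8$ vanish in it.

\medskip
For the rest of the section we assume that $\sigma\neq\id$, that $K$ has $p$-torsion, and that the isotropy action is locally $p$-formal. We must show that $p=2$ and that $(G,K)$ is on the list.

\subsection{Types \texorpdfstring{$A$ and $C$}{A and C}}
For inner automorphisms, $K$ has the form $S(\prod U(n_i))$ or $Sp(a)\times Sp(a')\times\prod U(n_i)$, and has no torsion. So $G=SU(n)$, and $\sigma$ is conjugation by an antiunitary map $J$ of $\mathbb C^n$. Decomposing into eigenspaces of $J^2$ gives
\[
K=SO(a)\times Sp(a')\times\prod U(n_i),\qquad a=\dim\ker(J^2-1).
\]
Hence $p=2$ and $a\geq3$. We claim that $a=n$.

Let $E\cong(\Z/2)^2$ be the diagonal subgroup of $SO(3)\subseteq SO(a)$. Let $V$ be the two-dimensional $(-1)$-eigenspace of some $x\in E\setminus\{1\}$. For $m=gK$ put $J_m=gJg^{-1}$. If $a<n$, then $J$ preserves a complex plane on which $J^2\neq1$. So there is an $m\in M^x$ with $J_m^2|_V\neq1$, and this inequality persists on the component $Z_G(x)\cdot m$.

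On the other hand, $V$ is the sum of two lines, each of which is a full weight space of $E$. If $m'\in M^E$, then $J_{m'}$ preserves both lines. An antiunitary map of a line has square $1$, so $J_{m'}^2|_V=1$. This contradicts Lemma~\ref{component}. Hence $K=SO(n)$.

From now on $G$ is not of type $A$ or $C$.

\subsection{Odd primes}
Suppose that $p$ is odd. By Proposition~\ref{torustest} and Theorem~\ref{borel}, $K$ has a torsion factor. Since $K\neq G$, we have $p=3$, and either $G\in\{E_7,E_8\}$ or $(G,K)=(E_6,F_4)$. Condition $(C_3)$ holds.

In the first case, the roots of $K$ form a nonempty proper subset of the irreducible root system of $G$. So there are non-orthogonal roots $\alpha,\beta$ with $\alpha(s)=1\neq\beta(s)$. They span a subsystem $\Delta'$ of type $A_2$, and $\sigma|_{N_{\Delta'}}$ is nontrivial with nonabelian fixed algebra. This contradicts Proposition~\ref{roottest}.

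In the second case $\lieg^x=\mathfrak{su}(3)^{\oplus3}$. The first summand belongs to $N_\Delta$, and $N'$ is embedded diagonally in the other two. Thus $E_0$ acts on each summand through a Heisenberg group, and $\lieg^{E_0}=0$. So $M^{E_0}$ is finite, of cardinality congruent to $\chi(M)=0$ modulo $3$. This is incompatible with $b(M^{E_0})=b(M)=4$.

From now on $p=2$.

\subsection{Spin groups}\label{spin}
Let $G=\Spin(n)$ with $n\geq7$, and exclude for now the case in which $\tau$ has order three. Up to isomorphism, $\sigma$ is conjugation by some $g\in O(n)$. Let $k\leq l$ be the dimensions of the eigenspaces of $g$ for $\pm1$, and write $n=k+l+2q$. Then $K$ is the preimage of $SO(k)\times SO(l)\times\prod U(n_i)$, where $\sum n_i=q$. Its rank is
\[
r=\lfloor k/2\rfloor+\lfloor l/2\rfloor+q.
\]
The group $\pi_1(K)$ has torsion exactly when $k\geq3$, and $K$ has a torsion factor exactly when $l\geq7$.

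If $k\geq3$, then by Proposition~\ref{torustest} a conjugate of $g$ inverts the image of $T$ in $SO(n)$. It acts as a reflection on each of the $r$ rotation planes $V_1,\dots,V_r$ of $T$. Thus
\begin{equation}\label{rankbound}
k\geq3\quad\Longrightarrow\quad k\geq r.
\end{equation}
For $k=l=3$ this forces $q=1$, which gives the last pair of item (4).

In all other cases $l\geq7$, or $k\geq3$ and $l\geq4$. Then $K$ contains a standard $\Spin(3)\cdot\Spin(4)$, and $(C_2)$ holds: take for $N_\Delta$ one factor of $\Spin(4)$, and embed $N'$ diagonally in the other factor and $\Spin(3)$. The group $E_0$ acts on $\R^3\oplus\R^4$ through its seven nontrivial characters, and trivially on $\R^{n-7}$.

By Proposition~\ref{roottest}, $K$ is semisimple. So $q=0$ and $k\neq2$, and $M$ is the Grassmannian $\Gr_k(\R^n)$ of oriented $k$-planes. The value $k=0$ is excluded by $\sigma\neq\id$, and $k=1$ gives the spheres. For $k\geq3$, \eqref{rankbound} gives $l\leq k+2$, and $l\leq k+1$ if $k$ is even. So $k\in\{3,4\}$ yields exactly the pairs of item (2). It remains to exclude $k\geq5$.

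Suppose first that $k\geq6$ and $l\geq7$. Let $x\in K$ be a lift of the involution with $(-1)$-eigenspace $\R^4\subset\R^k$; it has order two. The oriented $k$-planes containing $\R^4$ form a component $\Gr_{k-4}(\R^{n-4})$ of $M^x$. By Lemma~\ref{component}, the group $\Spin(k-4)\cdot\Spin(l)$ acts locally $2$-formally on it. The preceding paragraph, applied to this pair, gives $k-4\neq2$ and then $l\leq k-2$. This contradicts $k\leq l$.

This leaves $(k,l)=(5,5),(5,6),(5,7),(6,6)$, for which we compare two fixed point sets. An $E_0$-invariant $k$-plane is the sum of a subspace of $\R^{n-7}$ and of the lines belonging to a set $S$ of nontrivial characters. Its orientations are preserved exactly when $\prod_{\chi\in S}\chi=1$. There are sixteen such sets $S$: one, seven, seven and one of sizes $0$, $3$, $4$ and $7$, respectively. Hence
\[
b(M^{E_0})=b(\Gr_k(\R^{n-7}))+7\,b(\Gr_{k-3}(\R^{n-7}))+7\,b(\Gr_{k-4}(\R^{n-7})).
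\]
The nonempty spaces occurring on the right are a pair of points and spheres, with $b=2$, and the quadrics $\Gr_2(\R^4)$ and $\Gr_2(\R^5)\cong\Gr_3(\R^5)$, with $b=4$.

The group $T[2]$ acts by $-1$ on even numbers of the planes $V_i$. By Lemma~\ref{rigid}, the components of $M^{T[2]}$ are $T_G$-orbits. Those in $M^T$ contribute $2\binom{r}{\lfloor k/2\rfloor}$ to $b(M^{T[2]})$. A further component consists of the oriented sums of one line from each $V_i$, together with a line from the $T$-fixed plane when $(k,l)=(5,5)$. It is a torus of dimension $k$. So $b(M)\geq2\binom{r}{\lfloor k/2\rfloor}+2^k$, and we obtain
\[
\begin{array}{c|cccc}
(k,l)&(5,5)&(5,6)&(5,7)&(6,6)\\\hline
b(M^{E_0})&28&42&44&56\\
b(M)\geq&44&52&52&104
\end{array}
\]
None of these four actions is locally $2$-formal.

\subsection{Exceptional groups and triality}
Suppose first that $\pi_1(K)$ has no $2$-torsion. Then $K$ has a torsion factor, so $G\neq G_2$. In the triality case $K$ has rank two, so $K=G_2$. In the other cases Proposition~\ref{roottest} shows that $K$ is semisimple and that $\alpha(s)=\pm1$ on $\Psi$.

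If $G$ is of type $E$ and $\sigma$ is inner, then the roots of $K$ span a lattice of full rank inside a sublattice of index two of the root lattice. So $\pi_1(K)$ is finite of even order, a contradiction. If $G=F_4$, the only possibility in the affine diagram is $K=\Spin(9)$. If $G=E_6$ and $\sigma$ is outer, the possibilities are $K=F_4$ and $K$ of type $B_3A_1$. In the latter case, identify the integral lattice of $T$ with the $D_4$-lattice. The coroots of $K$ are $\pm e_i\pm e_j$ for $2\leq i<j\leq4$, and $\pm2e_i$ for $1\leq i\leq4$. They span a sublattice of index two, which is again a contradiction.

Suppose now that $\pi_1(K)$ has $2$-torsion. By Proposition~\ref{torustest}, a conjugate of $\sigma$ inverts $T$. It normalizes $T_G$ and acts on it by an element of the coset $W(G)\tau$. As $\liet$ contains regular vectors, at most one element of this coset inverts $T$. There is none for inner automorphisms of $E_6$. The element is $-\tau$ in the triality case, and $-1$ in all other cases. It has no nonzero fixed vector, so all automorphisms inducing it are conjugate under $T_G$.

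In the triality case, $\sigma$ is therefore conjugate to $\tau c_z$, where $z\in G_2$ is an involution inverting $T$. The fixed group of $\tau c_z$ is $Z_{G_2}(z)=SO(4)$. In the other cases $\sigma$ is a Chevalley involution, that is, it inverts a maximal torus of $G$. For $G_2$ and $F_4$ this gives $K=SO(4)$ and $K=Sp(1)\cdot Sp(3)$. It remains to exclude the Chevalley involutions of $E_6$, $E_7$ and $E_8$.

For these three groups we use the Tits construction \cite{Ja}:
\[
\lieg=\lieg_2\oplus\lieh\oplus(\R^7\otimes\mathcal J_0).
\]
Here $\mathcal J$ is the Jordan algebra of Hermitian $3\times3$ matrices over $\mathbb C$, $\mathbb H$ or $\mathbb O$, and $\mathcal J_0$ is its traceless part. The derivation algebra $\lieh$ of $\mathcal J$ corresponds to the subgroup $H=SU(3)$, $Sp(3)$ or $F_4$ of $G$. The group $G_2\times\operatorname{Aut}(\mathcal J)$ acts on $\lieg$ by automorphisms. Let $E_0\cong(\Z/2)^3\subset G_2$ be the group of automorphisms of $\mathbb O$ which change the signs of the imaginary units. The following bound is part of the known description of centralizers \cite{Gr}; we include a proof.

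\begin{lemma}\label{centralizer}
For $G=E_6,E_7,E_8$ we have $b(Z_G(E_0))\leq32,\ 64,\ 256$, respectively.
\end{lemma}

\begin{proof}
The group $E_0$ fixes no nonzero vector of $\lieg_2$ or $\R^7$, so $Z_G(E_0)_0=H$. Since $b(H)=4,8,32$, it suffices to show that there are at most eight components.

Write $E_0=\langle S[2],z\rangle$, where $S$ is a maximal torus of $G_2$ inverted by $z$. No nonzero weight of $\lieg_2$ or $\R^7$ is trivial on $S[2]$. Hence $L=Z_G(S)$ is the identity component of $Z_G(S[2])$. Its Lie algebra is $\mathfrak s\oplus\lieh\oplus\mathcal J_0$, in which the centralizer of $\lieh$ is $\mathfrak s$. So $S=Z(L)_0$, and $Z_G(S[2])$ normalizes $S$. The length argument of Lemma~\ref{rigid}, applied to the $A_2$-lattice of $S$, shows that it acts on $S$ by $\pm1$. Thus $Z_G(S[2])=L\cup zL$, and $Z_G(E_0)=L^z\cup zL^z$, where $L^z=Z_L(z)$.

The group $[L,L]$ is simply connected, because $L$ is the centralizer of a torus in a simply connected group. So $[L,L]^z$ is connected. Moreover $z$ inverts the two-dimensional torus $L/[L,L]$. Hence $L^z$ has at most four components.
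\end{proof}

Choose $x\in E_0\setminus\{1\}$. Let $h\in\operatorname{Aut}(\mathcal J)$ be induced by an involution of $\mathbb C$, $\mathbb H$ or $\mathbb O$ with fixed subalgebra $\R$, $\mathbb C$ or $\mathbb H$, respectively. The fixed algebra of $(x,h)$ has dimension $6+\dim\lieh^h+3\dim\mathcal J_0^h+4\dim\mathcal J_0^{-h}$. In the three cases this equals
\[
6+3+15+12=36,\qquad 6+9+24+24=63,\qquad 6+24+42+48=120.
\]
These are the numbers of positive roots, so $(x,h)$ is a Chevalley involution. We may therefore take $\sigma=(x,h)$, and then $E_0\subset K$.

The map $gK\mapsto g\sigma(g)^{-1}$ identifies $M$ with a component of the fixed set of the involution $\iota(g)=\sigma(g)^{-1}$ of $G$. It takes the isotropy action to conjugation. So $M^{E_0}$ is a union of components of $Z_G(E_0)^\iota$. By Proposition~\ref{smith} and Lemma~\ref{centralizer},
\[
b(M^{E_0})\leq32,\ 64,\ 256,\quad\text{respectively.}
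\]
On the other hand, let $T'$ be a maximal torus of $G$ inverted by $\sigma$. Then $T'[2]\subset K$, and the torus $T'/T'[2]$ is a component of $M^{T'[2]}$. Hence $b(M)\geq2^{\rank G}$. For $E_8$ the inequality is strict, since $K$ has full rank and $M^{T'}\neq\emptyset$ supplies further components. In all three cases $b(M^{E_0})<b(M)$. This completes the proof of Theorem~\ref{simple}.\qed

\section{Proof of the main theorem}\label{general}

We now prove Theorem~\ref{main}. The automorphism $\sigma$ lifts to $\widetilde G=Z(G)_0\times G'$. Let $\widetilde K$ be the identity component of its fixed group. The covering $\widetilde K\to K$ has degree prime to $p$, so $B\widetilde K\to BK$ is an isomorphism in cohomology. The same holds for $\widetilde G/\widetilde K\to G/K$, a covering of degree prime to $p$ whose deck transformations are translations by elements of the connected group $\widetilde G$. The two Serre spectral sequences are thus isomorphic, and we may assume $G=\widetilde G$.

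As in \cite[Section 5]{GN}, the pair $(G,K)$ is now a product. One factor is a pair of tori, whose isotropy action is trivial. The others are the pairs $(I^\ell,I^\theta)$, one for each cycle, with $I^\theta$ embedded diagonally. The map
\[
[g_1,\dots,g_\ell]\longmapsto(g_1g_\ell^{-1},\dots,g_{\ell-1}g_\ell^{-1},\,g_\ell I^\theta)
\]
identifies $I^\ell/I^\theta$ equivariantly with $I^{\ell-1}\times I/I^\theta$, where $I^\theta$ acts on $I$ by conjugation. By Theorem~\ref{simple}, the action on $I/I^\theta$ is $p$-formal exactly when (a) holds. Assume (a) and $\ell\geq2$. It remains to show that the conjugation action of $I^\theta$ on $I$ is $p$-formal exactly when (b) holds.

Suppose first that $H^*(BI)=\F_p[y_1,\dots,y_r]$ is polynomial. Apply Proposition~\ref{EM} to the diagonal in $I\times I$, with $u_i=y_i\otimes1$ and $v_i=y_i\otimes1-1\otimes y_i$. It shows that $I$, and hence $I^\theta$, acts $p$-formally by conjugation. This covers the groups $I$ without $p$-torsion and, for $p=2$, the five groups in the first alternative of (b).

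In the remaining cases $I$ has $p$-torsion, so it is not of type $A$ or $C$. Let $T$ be a maximal torus of $I^\theta$. The fixed set of $T[p]$ is $Z_I(T[p])$. By Lemma~\ref{rigid} it is a maximal torus of $I$, unless $p=2$ and some element of $I$ inverts $T$, in which case it consists of two cosets of that torus. Since $b(I)>2^{\rank I}$, the group $T[p]$ acts $p$-formally if and only if
\[
p=2,\qquad b(I)=2^{\rank I+1},\qquad\text{and some element of $I$ inverts $T$.}
\]
By \eqref{epsilon}, the first two conditions leave only $I=\Spin(10)$ and $I=E_6$. Their Weyl groups do not contain $-1$, but contain $-\tau$ for the nontrivial diagram automorphism $\tau$. So the third condition holds exactly when $\theta$ is outer. Assume this.

If $I^\theta$ has no $2$-torsion, then $H^*(BI^\theta)\to H^*(BT)\to H^*(BT[2])$ is injective. The $E_2$-term of the Serre spectral sequence for $I^\theta$ then injects into that for $T[2]$. The latter spectral sequence degenerates, so the former does, and the action is $2$-formal.

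If $I^\theta$ has $2$-torsion, then by (a) the pair $(I,I^\theta)$ is $(E_6,F_4)$ or $(\Spin(10),\Spin(9))$. In the first case $E_0\subset G_2\subset F_4$, and Lemma~\ref{centralizer} gives $b(I^{E_0})\leq32<128=b(I)$. In the second case take $E_0\subset\Spin(7)$ as in Section~\ref{spin}. The centralizer of its image in $SO(10)$ is $S(O(1)^7\times O(3))$. Consider an element of this group which is $-1$ on the lines belonging to a set $S$ of nontrivial characters and $+1$ on the remaining ones. The commutator of a lift with $e\in E_0$ is $\prod_{\chi\in S}\chi(e)$. Thus $Z_I(E_0)$ consists of sixteen copies of $\Spin(3)$, and $b(I^{E_0})=32<64=b(I)$. In neither case is the action $2$-formal. This proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{integral}]
If (1) holds, then the action is $p$-formal for every $p$, and $\pi_1(K)=H_2(G/K;\Z)$ is torsion-free. Among the pairs listed in Theorem~\ref{simple}, the condition on $\pi_1(K)$ leaves the three in (2) and $(E_6,F_4)$. The last of these is not $3$-formal. So (2) holds.

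Conversely, if $K$ has no torsion, apply Proposition~\ref{torsionfree} at every prime. The three other pairs define $S^n$, the Cayley plane and $S^7\times S^7$. Their integral cohomology is torsion-free and generated by the classes of least positive degree. These classes extend because the action has a fixed point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C. Allday and V. Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{Am} M. Amann, \emph{Maximal antipodal sets and the topology of generalised symmetric spaces}, arXiv:2101.01587.

\bibitem{AK} M. Amann and A. Kollross, \emph{Equivariant formality of the isotropy action on $(\Z_2\oplus\Z_2)$-symmetric spaces}, arXiv:2002.07645.

\bibitem{Ar} S. Araki, \emph{Cohomology modulo $2$ of the compact exceptional groups $E_6$ and $E_7$}, J. Math. Osaka City Univ. \textbf{12} (1961), 43--65.

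\bibitem{Ba} T. Baird, \emph{Classifying spaces of twisted loop groups}, arXiv:1312.7450.

\bibitem{Baum} P. Baum, \emph{On the cohomology of homogeneous spaces}, Topology \textbf{7} (1968), 15--38.

\bibitem{Bo} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961), 216--240.

\bibitem{Ca} J. D. Carlson, \emph{$K$-theory and formality}, arXiv:1810.09685.

\bibitem{CF} J. D. Carlson and C.-K. Fok, \emph{Equivariant formality of isotropy actions}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 470--494.

\bibitem{Fok} C.-K. Fok, \emph{Equivariant formality and representation theory}, arXiv:2609.00448.

\bibitem{Go} O. Goertsches, \emph{The equivariant cohomology of isotropy actions on symmetric spaces}, Doc. Math. \textbf{17} (2012), 79--94.

\bibitem{GN} O. Goertsches and S. Hagh Shenas Noshari, \emph{Equivariant formality of isotropy actions on homogeneous spaces defined by Lie group automorphisms}, J. Pure Appl. Algebra \textbf{220} (2016), 2017--2028; arXiv:1405.2655.

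\bibitem{Gr} R. L. Griess, Jr., \emph{Elementary abelian $p$-subgroups of algebraic groups}, Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem{No} S. Hagh Shenas Noshari, \emph{On the equivariant cohomology of $\Z_2\times\Z_k$-symmetric spaces}, arXiv:2302.12151.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Ja} N. Jacobson, \emph{Exceptional Lie algebras}, Marcel Dekker, 1971.

\bibitem{KM} K. Kuribayashi and L. Menichi, \emph{The BV algebra in string topology of classifying spaces}, arXiv:1610.03970.

\bibitem{MT} M. Mimura and H. Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

\bibitem{Q1} D. Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem{Q2} D. Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups}, Math. Ann. \textbf{194} (1971), 197--212.

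\bibitem{Ta} M. Takeuchi, \emph{Two-number of symmetric $R$-spaces}, Nagoya Math. J. \textbf{115} (1989), 43--46.

\bibitem{WG} J. A. Wolf and A. Gray, \emph{Homogeneous spaces defined by Lie group automorphisms. I}, J. Differential Geometry \textbf{2} (1968), 77--114.

\end{thebibliography}
\end{document}
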